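\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, bm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\RcHom}{\mathrm{R}\mathcal{H}\mathit{om}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
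\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bmu}{\bm{\mu}}

\begin{document}

\title[Cyclic covers and restriction to the ramification divisor]
{Cyclic covers and restriction\\[1ex] to the ramification divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a cyclic cover $X \to Y$ of degree $n$ whose base has a rectangular Lefschetz
decomposition, Kuznetsov and Perry decomposed the equivariant category of the
distinguished component $\cA_X \subset \Db(X)$ into $n-1$ copies of the distinguished
component $\cA_Z$ of the branch divisor. We give a short proof of their theorem in its
original generality. Restriction to the ramification divisor maps $\cA_X^{\bmu_n}$
to $\cA_Z$, weight by weight, and the theorem follows from one distinguished triangle
which computes this restriction. The proof needs neither a semiorthogonal decomposition
of the equivariant derived category of $X$ nor a sequence of mutations.
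\end{abstract}

\maketitle


\section{Introduction}

Fix a variety $Y$, a line bundle $\cO_Y(1)$, and a rectangular Lefschetz decomposition
of length~$m$, that is, a semiorthogonal decomposition
\begin{equation}
\label{eq-lefschetz}
\Db(Y) = \langle \cB, \cB(1), \dots, \cB(m-1) \rangle
\end{equation}
whose components are the twists $\cB(t) = \cB \otimes \cO_Y(t)$ of one admissible
subcategory $\cB$. Given positive integers $n$, $d$ with $nd \le m$ and a Cartier divisor
$Z \in |\cO_Y(nd)|$, form the cyclic cover $f \colon X \to Y$ of degree $n$ branched
along $Z$. We write $i \colon Z \to Y$ and $j \colon Z \to X$ for the embeddings of the
branch and ramification divisors, so that $i = f \circ j$. The distinguished components
of $X$ and $Z$ are the right orthogonals
\begin{align*}
\cA_X &= \{ E \in \Db(X) \mid \Hom(f^*\cB(t), E) = 0 \text{ for } 0 \le t < m-(n-1)d \}, \\
\cA_Z &= \{ F \in \Db(Z) \mid \Hom(i^*\cB(t), F) = 0 \text{ for } 0 \le t < m-nd \}.
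\end{align*}
The covering group $\bmu_n$ preserves $\cA_X$. Our purpose is to give a short proof of
the following description of the equivariant category $\cA_X^{\bmu_n}$, due to Kuznetsov
and Perry.

\begin{theorem}[{\cite[Theorem~1.1]{KP}}]
\label{theorem-main}
In the situation above, there exist fully faithful functors
$\Phi_0, \dots, \Phi_{n-2} \colon \cA_Z \to \cA_X^{\bmu_n}$ whose images form a
semiorthogonal decomposition
\begin{equation*}
\cA_X^{\bmu_n} = \langle \Phi_0(\cA_Z), \Phi_1(\cA_Z), \dots, \Phi_{n-2}(\cA_Z) \rangle.
\end{equation*}
\end{theorem}

The functors are described in Theorem~\ref{theorem-precise}, and
Proposition~\ref{proposition-comparison} identifies them with those of~\cite{KP}.
As in~\cite{KP}, there are no smoothness or properness assumptions.

The original proof takes place in the ambient category $\Db(X)^{\bmu_n}$, which it
decomposes in two ways. One decomposition is obtained by descent from a decomposition
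of $\Db(X)$. The other is the decomposition of the derived category of a root
stack~\cite{CP, IU}, refined by a decomposition of $\Db(Z)$. Three rounds of mutations
then match the $n(m-(n-1)d)$ copies of $\cB$ on the two sides.

We use none of these decompositions, and start instead from functors in the opposite
direction. An equivariant complex $E$ on $X$ has weight components $E_k \in \Db(Y)$,
indexed by $k \in \bZ/n$, and consecutive components are related by a triangle
\begin{equation*}
i_* j_k^! E \to E_k \to E_{k+1}(d),
\end{equation*}
where $j_k^!E$ is the part of $j^!E$ of weight $k$. Membership in $\cA_X$ and in $\cA_Z$
can be tested on~$Y$, and the triangle shows at once that $j_k^!$ maps $\cA_X^{\bmu_n}$
to $\cA_Z(d)$; no projection is needed. The left adjoint of this functor is given by a
single cone. The same triangle shows that these adjoints are fully faithful and have
semiorthogonal images. It also gives generation: if $j_0^!, \dots, j_{n-2}^!$ annihilate
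$E \in \cA_X^{\bmu_n}$, then the $E_k$ are twists of one another, which forces $E_0$ to be
orthogonal to itself.

For double covers, this approach yields a simple form of the equivalence.

\begin{corollary}
\label{corollary-double}
If $n = 2$, then $E \mapsto (j^*E)^{\bmu_2}$ is an equivalence $\cA_X^{\bmu_2} \to \cA_Z$.
\end{corollary}

To our knowledge, the original argument is the only earlier proof of
Theorem~\ref{theorem-main} for general~$Y$. The root stack decomposition on which it
rests has since been proved in other ways~\cite{BLS, BD, Zhao}, and Dell, Jacovskis, and
Rota~\cite{DJR} have adapted the mutations to the range $(n-1)d < m < nd$. For covers of
weighted projective spaces, Hirano and Ouchi~\cite[Section~5]{HO} obtain decompositions
of this type from matrix factorizations; see also~\cite[Section~9]{Lim} for cyclic
hypersurfaces.

Several of our ingredients are borrowed. Viewing an equivariant sheaf as the chain of its
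weight components is the familiar correspondence with parabolic
sheaves~\cite{Biswas, BV}. Lehmann and Sibilla~\cite{LS} use such chains, together with
the root stack decomposition, in their analogue of Theorem~\ref{theorem-main} for matrix
factorizations with $n$ factors. The description of $\cA_X$ and $\cA_Z$ by pushforwards
is from~\cite[Lemmas~5.1 and~5.5]{KP}, and Lemma~\ref{lemma-vanishing} below is part of the
orthogonality assertions in~\cite[Theorem~4.1]{KP}; we reprove both in a few lines.
The cone which we take as the definition of $\Phi_k$ corresponds to the
formula~\cite[Proposition~6.5]{KP}, derived there after the theorem is proved. Finally,
the fact that restriction to a divisor respects distinguished components appears, in a
nonequivariant setting, in~\cite[Theorem~1.1]{KP-serre}. Our contribution is the
observation that the functors $j_k^!$ prove the theorem directly inside $\cA_X^{\bmu_n}$.

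\subsection*{Organization of the paper}
Section~\ref{section-preliminaries} recalls a formal criterion for a semiorthogonal
decomposition, and Section~\ref{section-cover} constructs the triangle above.
Theorem~\ref{theorem-main} is proved in Section~\ref{section-proof}.
Section~\ref{section-complements} contains the comparison with the functors of~\cite{KP},
the proof of Corollary~\ref{corollary-double}, and a version of the theorem with weaker
hypotheses.

\subsection*{Conventions}
The base field is algebraically closed and $n$ is invertible in it. The variety $Y$ is
integral and quasi-projective. We write $\Db$ for the bounded derived category of coherent
sheaves; pullbacks and pushforwards are derived, and subcategories are strictly full.
If $n = 1$ then $\cA_X = 0$ and Theorem~\ref{theorem-main} is trivial, so we assume
$n \ge 2$.


\section{Preliminaries on semiorthogonal decompositions}
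\label{section-preliminaries}

A sequence $\cT_0, \dots, \cT_r$ of triangulated subcategories of a triangulated category
$\cT$ is \emph{semiorthogonal} if $\Hom(\cT_\ell, \cT_k) = 0$ for $\ell > k$. We write
$\langle \cT_0, \dots, \cT_r \rangle$ for the smallest triangulated subcategory containing
its members, and speak of a \emph{semiorthogonal decomposition} when this is all of $\cT$.
For a semiorthogonal pair, every $T \in \langle \cT_0, \cT_1 \rangle$ fits into a
distinguished triangle $T_1 \to T \to T_0$ with $T_k \in \cT_k$; see~\cite{Bondal}.

Recall that a functor $\Psi \colon \cT \to \cA$ has a left adjoint as soon as
$\Hom(F, \Psi(-))$ is corepresentable for each object $F \in \cA$, and that an adjoint of an
exact functor is exact~\cite[Proposition~1.41]{Huybrechts}. The following criterion is
standard.

\begin{lemma}
\label{lemma-criterion}
Let $\Psi_0, \dots, \Psi_r \colon \cT \to \cA$ be exact functors of triangulated categories,
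with left adjoints $\Theta_0, \dots, \Theta_r$. Suppose that
\begin{enumerate}
\item[(a)] the unit $\id \to \Psi_k \Theta_k$ is an isomorphism for every $k$;
\item[(b)] $\Psi_\ell \Theta_k = 0$ for $\ell > k$;
\item[(c)] an object annihilated by all the $\Psi_k$ is zero.
\end{enumerate}
Then the $\Theta_k$ are fully faithful and
$\cT = \langle \Theta_0(\cA), \dots, \Theta_r(\cA) \rangle$ is a semiorthogonal decomposition.
\end{lemma}

\begin{proof}
By adjunction, (a) gives full faithfulness and (b) gives semiorthogonality. We show by
induction on $k = -1, 0, \dots, r$ that an object $E$ annihilated by all $\Psi_\ell$ with
$\ell > k$ lies in $\langle \Theta_0(\cA), \dots, \Theta_k(\cA) \rangle$. For $k = -1$ this
is~(c). For $k \ge 0$, the cone of the counit $\Theta_k \Psi_k E \to E$ is annihilated by
$\Psi_k$ because of~(a), and by the $\Psi_\ell$ with $\ell > k$ because of~(b). The induction
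hypothesis applies to this cone, and the claim for $E$ follows. The case $k = r$ is generation.
\end{proof}


\section{Equivariant complexes on a cyclic cover}
\label{section-cover}

\subsection{Setup and notation}
\label{subsection-notation}
In this section $\cL$ is any line bundle on $Y$, and $Z$ is a Cartier divisor cut out by a
section $s$ of $\cL^n$. The associated cyclic cover is
\begin{equation*}
X = \Spec_Y(\cR), \qquad \cR = \cO_Y \oplus \cL^{-1} \oplus \dots \oplus \cL^{1-n}.
\end{equation*}
Locally $\cR = \cO_Y[x]/(x^n - s)$, where $x$ generates $\cL^{-1}$. The group $\bmu_n$ acts on
the summand $\cL^{-k}$ through $\chi^k$, for a fixed primitive character $\chi$. We refer to
$k \in \bZ/n$ as the \emph{weight}.

The category $\Db(X)^{\bmu_n}$ of equivariant objects in $\Db(X)$ is equivalent to the bounded
derived category of equivariant coherent sheaves~\cite[Theorem~9.6]{Elagin}, and this is the
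source of the triangulated structure in Theorem~\ref{theorem-main}. We identify the two
categories. Since $f$ is finite, an object $E \in \Db(X)^{\bmu_n}$ is then a bounded complex of
$\bZ/n$-graded coherent $\cR$-modules. Its graded pieces are the \emph{weight components}
$E_k \in \Db(Y)$. They are exact functors of $E$, they satisfy $f_*E = \bigoplus_k E_k$, and
they all vanish only if $E = 0$. Multiplication by $\cL^{-1} \subset \cR$ gives morphisms
\begin{equation*}
x_k \colon E_k \to E_{k+1} \otimes \cL.
\end{equation*}

We need two kinds of objects. For $P \in \Db(Y)$, put $f_k^*P = f^*P \otimes \chi^k$. This is
the module $P \otimes \cR$ with its grading shifted by $k$, so
\begin{equation}
\label{eq-pullback}
(f_k^*P)_{k+a} = P \otimes \cL^{-a} \qquad \text{for } 0 \le a \le n-1,
\end{equation}
and its morphisms $x_\ell$ are isomorphisms for $\ell \ne k-1$. Taking the component of
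weight $k$ gives the adjunction
\begin{equation}
\label{eq-adjunction}
\Hom(f_k^*P, E) \cong \Hom(P, E_k).
\end{equation}
For $F \in \Db(Z)$, put $j_{k*}F = j_*F \otimes \chi^k$, where $\bmu_n$ acts trivially on $Z$
and on $F$. Then
\begin{equation}
\label{eq-pushforward}
(j_{k*}F)_k = i_*F, \qquad (j_{k*}F)_\ell = 0 \quad \text{for } \ell \ne k.
\end{equation}

\subsection{The restriction triangle}
On equivariant quasi-coherent sheaves, the right adjoint of the exact functor $j_*$ takes the
subsheaf annihilated by the ideal of $Z$. Its right derived functor $j^!$ is right adjoint to
$j_*$ on derived categories. We have $j_*j^!E = \RcHom(j_*\cO_Z, E)$, and the counit is
induced by $\cO_X \to j_*\cO_Z$ (cf.~\cite[Section~III.6]{Hartshorne}). Let $j_k^!E$ be the part
of $j^!E$ of weight $k$, so that $j_k^!$ is right adjoint to $j_{k*}$.

\begin{lemma}
\label{lemma-triangle}
For $E \in \Db(X)^{\bmu_n}$ and $k \in \bZ/n$, the object $j_k^!E$ lies in $\Db(Z)$, and there
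is a distinguished triangle
\begin{equation}
\label{eq-triangle}
i_* j_k^! E \longrightarrow E_k \xrightarrow{\ x_k\ } E_{k+1} \otimes \cL
\end{equation}
whose first arrow is the weight $k$ component of the counit $j_{k*}j_k^!E \to E$.
\end{lemma}

\begin{proof}
The local equation $x$ of $Z$ in $X$ is a nonzerodivisor, because $x^n = s$ is one. So there
is an equivariant exact sequence
\begin{equation*}
0 \to f^*\cL^{-1} \otimes \chi \to \cO_X \to j_*\cO_Z \to 0.
\end{equation*}
Applying $\RcHom(-, E)$ gives a triangle
$j_*j^!E \to E \to E \otimes f^*\cL \otimes \chi^{-1}$. It shows that $j^!E$ has bounded
coherent cohomology, and its component of weight $k$ is~\eqref{eq-triangle}.
\end{proof}

\begin{lemma}
\label{lemma-vanishing}
Let $k, \ell \in \bZ/n$ with $\ell \ne k-1$.
\begin{enumerate}
\item We have $j_\ell^! f_k^* = 0$.
\item If $\ell \ne k$, then $j_\ell^! j_{k*} = 0$. If $\ell = k$, the unit
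$\id \to j_k^! j_{k*}$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We use~\eqref{eq-triangle} in weight $\ell$, and the fact that $i_*$ reflects isomorphisms and
zero objects. For $E = f_k^*P$ the arrow $x_\ell$ is invertible, which proves~(1). For
$E = j_{k*}F$ we have $E_{\ell+1} = 0$, so $i_*j_\ell^!E \to E_\ell$ is an isomorphism. If
$\ell \ne k$, its target is zero. If $\ell = k$, the unit--counit identity says that $i_*$
takes the unit $F \to j_k^!j_{k*}F$ to a right inverse of this isomorphism. This proves~(2).
\end{proof}


\section{Proof of the main result}
\label{section-proof}

\subsection{Setup}
We return to the situation of Theorem~\ref{theorem-main}, so that $\cL = \cO_Y(d)$.
Group the twists of $\cB$ into blocks of length $d$, and set
\begin{equation*}
\cC_a = \langle \cB(ad), \dots, \cB(ad+d-1) \rangle = \cC_0 \otimes \cL^a \quad (a \in \bZ),
\qquad
\cW = \langle \cC_{1-n}, \dots, \cC_{-1} \rangle.
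\end{equation*}
Since $nd \le m$, any $n$ consecutive blocks are semiorthogonal. In particular,
\begin{equation}
\label{eq-orthogonal}
\Hom(\cC_0, \cW) = 0.
\end{equation}

\begin{lemma}
\label{lemma-membership}
For $E \in \Db(X)^{\bmu_n}$ and $F \in \Db(Z)$ we have
\begin{align}
\label{eq-AX}
E \in \cA_X^{\bmu_n} &\iff E_k \in \cW \text{ for all } k \in \bZ/n, \\
\label{eq-AZ}
F \in \cA_Z(d) &\iff i_*F \in \langle \cW, \cC_0 \rangle.
\end{align}
\end{lemma}

\begin{proof}
For $0 \le e \le m$, the twist of~\eqref{eq-lefschetz} by $\cO_Y(-e)$ shows that the right
orthogonal to the categories $\cB(t)$ with $0 \le t < m-e$ is
$\langle \cB(-e), \dots, \cB(-1) \rangle$. Take $e = (n-1)d$. By adjunction, the complex
underlying $E$ lies in $\cA_X$ if and only if $f_*E = \bigoplus_k E_k$ lies in~$\cW$. Being an
orthogonal, $\cW$ is closed under direct summands, so we get~\eqref{eq-AX}. For $e = nd$ we
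find in the same way that $F \in \cA_Z$ if and only if
$i_*F \in \langle \cC_{-n}, \dots, \cC_{-1} \rangle$. Twisting by $\cL$ gives~\eqref{eq-AZ}.
\end{proof}

We will apply Lemma~\ref{lemma-criterion} with $\cT = \cA_X^{\bmu_n}$, $\cA = \cA_Z(d)$, and
$\Psi_k = j_k^!$ for $0 \le k \le n-2$.

\subsection{Restriction and its adjoint}

\begin{lemma}
\label{lemma-adjoint}
For each $k \in \bZ/n$, the functor $j_k^!$ restricts to a functor
$\Psi_k \colon \cA_X^{\bmu_n} \to \cA_Z(d)$, which has a left adjoint $\Theta_k$. For
$F \in \cA_Z(d)$ there is a distinguished triangle
\begin{equation}
\label{eq-theta}
f_k^*P \to j_{k*}F \to \Theta_k F,
\end{equation}
where $P$ is the component of $i_*F \in \langle \cW, \cC_0 \rangle$ in $\cC_0$. The unit of the
adjunction is the composition $F \to j_k^!j_{k*}F \to j_k^!\Theta_kF$.
\end{lemma}

\begin{proof}
Let $E \in \cA_X^{\bmu_n}$. By~\eqref{eq-AX}, both $E_k$ and $E_{k+1} \otimes \cL$ lie in
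$\langle \cC_{1-n}, \dots, \cC_0 \rangle = \langle \cW, \cC_0 \rangle$.
By~\eqref{eq-triangle} so does $i_*j_k^!E$. Hence $j_k^!E \in \cA_Z(d)$ by~\eqref{eq-AZ}.

Now let $F \in \cA_Z(d)$. By~\eqref{eq-AZ} there is a triangle $P \to i_*F \to Q$ with
$P \in \cC_0$ and $Q \in \cW$. By~\eqref{eq-adjunction}, its first arrow is the weight $k$
component of a morphism $f_k^*P \to j_{k*}F$. Let $\Theta_kF$ be a cone of this morphism.
By~\eqref{eq-pullback} and~\eqref{eq-pushforward}, its components of weights
$k, k+1, \dots, k+n-1$ are
\begin{equation*}
Q, \quad P \otimes \cL^{-1}[1], \quad \dots, \quad P \otimes \cL^{1-n}[1].
\end{equation*}
They all lie in $\cW$, so $\Theta_kF \in \cA_X^{\bmu_n}$. For every $E \in \cA_X^{\bmu_n}$ and
$t \in \bZ$, we have $\Hom(f_k^*P[t], E) \cong \Hom(P[t], E_k) = 0$ by~\eqref{eq-orthogonal}.
Thus~\eqref{eq-theta} gives isomorphisms
\begin{equation*}
\Hom(\Theta_kF, E) \cong \Hom(j_{k*}F, E) \cong \Hom(F, \Psi_kE),
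\end{equation*}
natural in $E$. Therefore $F \mapsto \Theta_kF$ extends to a left adjoint of $\Psi_k$. The unit
is the image of $\id_{\Theta_kF}$ under these isomorphisms, which is the stated composition.
\end{proof}

\subsection{The final argument}
We check the three conditions of Lemma~\ref{lemma-criterion}.

\medskip \noindent
\textbf{Conditions (a) and (b).}
Let $0 \le k \le \ell \le n-2$, so that $\ell \ne k-1$ in $\bZ/n$. Apply $j_\ell^!$ to the
triangle~\eqref{eq-theta}. The first term vanishes by Lemma~\ref{lemma-vanishing}(1), so
\begin{equation*}
j_\ell^! j_{k*}F \to \Psi_\ell \Theta_k F
\end{equation*}
is an isomorphism. By Lemma~\ref{lemma-vanishing}(2), it follows that
$\Psi_\ell\Theta_kF = 0$ for $\ell > k$, and that both arrows in the unit
$F \to j_k^!j_{k*}F \to \Psi_k\Theta_kF$ are isomorphisms.

\medskip \noindent
\textbf{Condition (c).}
Suppose that $E \in \cA_X^{\bmu_n}$ satisfies $j_k^!E = 0$ for $0 \le k \le n-2$.
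By~\eqref{eq-triangle}, the morphisms $x_0, \dots, x_{n-2}$ are invertible, so
\begin{equation}
\label{eq-chain}
E_0 \cong E_1 \otimes \cL \cong \dots \cong E_{n-1} \otimes \cL^{n-1}.
\end{equation}
Hence $E_0 \in \cW \otimes \cL^k$ for all $0 \le k \le n-1$, and the twist
of~\eqref{eq-orthogonal} by $\cL^k$ gives $\Hom(\cC_k, E_0) = 0$ for these $k$. On the other
hand,
\begin{equation*}
E_0 \in \cW \otimes \cL^{n-1} = \langle \cC_0, \dots, \cC_{n-2} \rangle.
\end{equation*}
So $\Hom(E_0, E_0) = 0$, that is, $E_0 = 0$. By~\eqref{eq-chain} all the $E_k$ vanish, and
therefore $E = 0$.

\medskip
Lemma~\ref{lemma-criterion} now applies. Composing the $\Theta_k$ with the twist
$\cA_Z \simeq \cA_Z(d)$, we obtain Theorem~\ref{theorem-main} in the following form.

\begin{theorem}
\label{theorem-precise}
For $0 \le k \le n-2$, the functor $\cA_X^{\bmu_n} \to \cA_Z$ given by
$E \mapsto (j_k^!E)(-d)$ has a fully faithful left adjoint $\Phi_k$, namely
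$\Phi_k(F) = \Theta_k(F(d))$, and
\begin{equation*}
\cA_X^{\bmu_n} = \langle \Phi_0(\cA_Z), \Phi_1(\cA_Z), \dots, \Phi_{n-2}(\cA_Z) \rangle
\end{equation*}
is a semiorthogonal decomposition. \qed
\end{theorem}


\section{Complements}
\label{section-complements}

\subsection{Comparison with the functors of Kuznetsov and Perry}
For a right admissible subcategory $\cD \subset \Db(X)^{\bmu_n}$, the left mutation
$\rL_\cD \colon \Db(X)^{\bmu_n} \to \cD^\perp$ is the left adjoint of the inclusion of the
right orthogonal $\cD^\perp$.

\begin{proposition}
\label{proposition-comparison}
If $\cD$ is right admissible, contains $f_k^*\cC_0$, and satisfies
$\cA_X^{\bmu_n} \subset \cD^\perp$, then $\Phi_k(F) \cong \rL_\cD(j_{k*}(F(d)))$, naturally in
$F \in \cA_Z$.
\end{proposition}

\begin{proof}
The first term of~\eqref{eq-theta} lies in $\cD$ and the last lies in
$\cA_X^{\bmu_n} \subset \cD^\perp$. Hence $\rL_\cD \circ j_{k*}$ maps $\cA_Z(d)$ into
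$\cA_X^{\bmu_n}$. As a functor between these two categories it is left adjoint to $\Psi_k$, so
it is isomorphic to $\Theta_k$.
\end{proof}

In~\cite[Theorem~6.4]{KP} the embedding functors are defined by this formula, with $\cD$
generated by the categories $f_\ell^*\cB(t)$ for $0 \le \ell \le k$ and $0 \le t < m-(n-1)d$.
In~\cite[Proposition~6.5]{KP} this is reduced to $\cD = f_k^*\cC_0$. The proposition applies to
both choices, so our functors and our decomposition agree with theirs.

\subsection{Double covers}

\begin{proof}[Proof of Corollary~\ref{corollary-double}]
For the Cartier divisor $Z \subset X$ one has the standard isomorphism
$j^!E \cong (j^*E)(d) \otimes \chi^{-1}[-1]$. Consequently,
\begin{equation*}
(j^*E)^{\bmu_2} \cong \big( j_0^!(E \otimes \chi) \big)(-d)[1].
\end{equation*}
For $n = 2$, Theorem~\ref{theorem-precise} says that $\Phi_0$ is an equivalence, and then so is
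its adjoint $E \mapsto (j_0^!E)(-d)$. It remains to note that tensoring with $\chi$ is an
autoequivalence of $\cA_X^{\bmu_2}$.
\end{proof}

For example, if $X$ is a quartic double solid, then $m = 4$, $n = d = 2$, and
$\cA_Z = \Db(Z)$. Thus restricting to the quartic surface $Z$ and taking invariants identifies
$\cA_X^{\bmu_2}$ with~$\Db(Z)$.

\subsection{Weaker hypotheses}
The fact that the twists of $\cB$ generate $\Db(Y)$ was used only in
Lemma~\ref{lemma-membership}. If its conclusions are taken as definitions, this assumption and
admissibility can both be dropped.

\begin{proposition}
Let $X \to Y$ be a cyclic cover as in Section~\ref{subsection-notation}. Let
$\cC_0 \subset \Db(Y)$ be a triangulated subcategory, put $\cC_a = \cC_0 \otimes \cL^a$, and
suppose that $\cC_0, \dots, \cC_{n-1}$ is semiorthogonal. Then the category
\begin{equation*}
\cT = \{ E \in \Db(X)^{\bmu_n} \mid
E_k \in \langle \cC_{1-n}, \dots, \cC_{-1} \rangle \text{ for all } k \}
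\end{equation*}
has a semiorthogonal decomposition into $n-1$ copies of
\begin{equation*}
\cA = \{ F \in \Db(Z) \mid i_*F \in \langle \cC_{1-n}, \dots, \cC_0 \rangle \}.
\end{equation*}
\end{proposition}

\begin{proof}
Put $\cW = \langle \cC_{1-n}, \dots, \cC_{-1} \rangle$. Then~\eqref{eq-orthogonal} holds by
assumption, while~\eqref{eq-AX} and~\eqref{eq-AZ} hold by definition with $\cT$ and $\cA$ in
place of $\cA_X^{\bmu_n}$ and $\cA_Z(d)$. After Lemma~\ref{lemma-membership}, the argument of
Section~\ref{section-proof} uses nothing else about these categories.
\end{proof}


\end{document}
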